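# The attractor of the 3D damped Euler equations: exact description, a dichotomy, and infinite dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ilyin, Kostianko and Zelik constructed a trajectory attractor for the 3D damped Euler equations in the class of weak limits of Euler–Bardina approximations. For every $L^2$ force, we construct the attractor of genuine admissible weak solutions and describe it exactly. It contains their attractor, and it is the Hausdorff limit of Euler–Bardina attractors subject to vanishing perturbations. It is either one steady state, or a Hilbert cube whose time sections contain an $L^2$ ball. We also show that, for an analytic force, their attractor itself has infinite Hausdorff dimension and contains trajectories that are neither weak nor dissipative solutions.

## 1. Introduction

### 1.1. Setting and known results

Let $\mathbb T^3=(\mathbb R/2\pi\mathbb Z)^3$ carry normalized Lebesgue measure, and write $\langle f\rangle$ for the mean. Let $H$ be the space of divergence-free $L^2$ fields, with norm $\|\cdot\|$ and inner product $(\cdot,\cdot)$. We write $H_w$ for $H$ with the weak topology, $P$ for the Leray projector, and $\nabla^s$ for the symmetric gradient. Fix $\gamma>0$ and $g\in H$. The damped Euler and Euler–Bardina equations are

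$$\partial_tu+\gamma u+P\operatorname{div}(u\otimes u)=g,\tag{E}$$

$$(1-\alpha\Delta)(\partial_t+\gamma)u+P\operatorname{div}(u\otimes u)=g.\tag{B}$$

For $\alpha>0$, (B) is globally well posed in $H\cap H^1$ [IKZ, Theorem 2.1]. Its energy $E=\mathcal E_\alpha(u):=\|u\|^2+\alpha\|\nabla u\|^2$ satisfies

$$E'+2\gamma E=2(g,u).\tag{1.1}$$

Trajectories on an interval $I$ are compared in a metric $\operatorname{dist}$ for $C_{loc}(I;H^{-1})$. On sets bounded in $L^\infty(I;H)\cap W^{1,\infty}(I;H^{-3})$, this gives locally uniform weak convergence in $H$, and it agrees with the weak-star topology of [IKZ]. A set $\mathcal A$ *attracts* a family $B$ of trajectories on $[0,\infty)$ if $\sup_{u\in B}\operatorname{dist}(u(\cdot+h),\mathcal A)\to0$ as $h\to\infty$.

Let $\mathcal K_\alpha$ be the set of bounded solutions of (B) on $\mathbb R$. Let $\mathcal K_0$ be the set of limits of solutions $u_n$ of (B), with parameters $\alpha_n$, defined on $[-T_n,\infty)$, where

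$$\alpha_n\to0,\qquad T_n\to\infty,\qquad \sup_n\mathcal E_{\alpha_n}(u_n(-T_n))<\infty.\tag{1.2}$$

Put $\mathcal A_{tr}(\alpha)=\mathcal K_\alpha|_{t\ge0}$ for $\alpha\ge0$. To my knowledge, the best previous result in three dimensions is the following.

**Theorem (Ilyin–Kostianko–Zelik [IKZ, Theorems 1.1 and 5.2]).** *Let $\mathcal K_0^+$ be the class of limits, as $\alpha\to0$, of solutions of (B) on $[0,\infty)$ with bounded initial energies. Call a subset bounded if these energies can be bounded uniformly over it. Then $\mathcal A_{tr}(0)$ is the trajectory attractor of $\mathcal K_0^+$, and $\mathcal A_{tr}(\alpha)\to\mathcal A_{tr}(0)$ upper semicontinuously.*

This attractor is defined through the approximation scheme, and the theorem does not cover general weak solutions of (E). Whether the limit attractor is finite-dimensional is left open in [IKZ]; see also [IZ]. The sharp dimension bounds for (B) in [IKZ2] use forces depending on $\alpha$, so they do not decide this.

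For the Cauchy problem without force or damping, subsolutions can be approximated by weak solutions [DS, SW], and admissible weak solutions exist for all $L^2$ data [DW]. These works do not concern attractors.

### 1.2. New results

A *weak solution* is a distributional solution $u\in C(I;H_w)$ of (E). On $[0,\infty)$ it is *admissible* if $\|u\|^2\le E$, where $E$ solves (1.1) with $E(0)=\|u(0)\|^2$. It is *balanced* if $u\in C(I;H)$ and $E=\|u\|^2$ itself solves (1.1).

We call $u\in C(I;H_w)$ a *subsolution with budget* $E\in C(I)$ if there is a positive semidefinite matrix-valued Radon measure $R$ on $I\times\mathbb T^3$ such that

$$\partial_tu+\gamma u+P\operatorname{div}(u\otimes u+R)=g,\tag{1.3}$$

$$\|u(t)\|^2dt+\operatorname{tr}R(dt\times\mathbb T^3)\le E(t)\,dt.\tag{1.4}$$

For bounded $u\in C(\mathbb R;H_w)$, the unique bounded solution of (1.1) is

$$E_u(t)=2\int_{-\infty}^te^{-2\gamma(t-s)}(g,u(s))\,ds.$$

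Define

$$\mathfrak K=\{u:\ u\text{ is a bounded subsolution on }\mathbb R\text{ with budget }E_u\},\qquad \mathfrak A=\mathfrak K|_{t\ge0}.$$

Finally, let $\mathcal K_\alpha^\varepsilon$ be the set of bounded $u\in C^1(\mathbb R;H\cap H^1)$ that solve (B) with a force $g+f(t)$, where

$$\sup_t\|f(t)\|_{H^{-3}}\le\varepsilon,\qquad \sup_t|\mathcal E_\alpha(u(t))-E_u(t)|\le\varepsilon.$$

The second condition says that $f$ does little net work. Note that $\mathcal K_\alpha^0=\mathcal K_\alpha$.

**Theorem 1.** *For every $g\in H$ and $\gamma>0$, the set $\mathfrak K$ is nonempty, compact, convex and invariant under time shifts.*

*(a) $\mathfrak A$ attracts every family of subsolutions on $[0,\infty)$ whose budgets solve (1.1) with $E(0)$ bounded. Moreover, $\mathfrak A$ is the $\omega$-limit set of a family of balanced weak solutions with bounded initial data. Hence $\mathfrak A$ is the trajectory attractor of the admissible weak solutions: the smallest closed set attracting all their families with bounded initial data.*

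*(b) $\mathcal K_0\subset\mathfrak K$. If $u_n\to u$ as in (1.2), then $\mathcal E_{\alpha_n}(u_n)\to E_u$ locally uniformly.*

*(c) There is a function $\varepsilon(\alpha)\to0$ such that $\mathcal K_\alpha^{\varepsilon(\alpha)}\to\mathfrak K$ in the two-sided Hausdorff distance as $\alpha\to0$.*

Call a steady weak solution $U$ *energy-stable* if $\gamma\,\mathrm{Id}+\nabla^sU\ge0$ as a distribution.

**Theorem 2.** *For every $g\in H$ and $\gamma>0$, exactly one of the following holds.*

*(i) $\mathfrak K=\{U\}$, where $U$ is an energy-stable steady state. All admissible weak solutions converge to $U$ strongly in $H$, and*
$$\sup_{u\in\mathcal K_\alpha,\ t\in\mathbb R}\big(\|u(t)-U\|^2+\alpha\|\nabla u(t)\|^2\big)\to0\qquad(\alpha\to0).$$

*(ii) The section $\mathfrak K(0)=\{u(0):u\in\mathfrak K\}$ contains a ball of the affine space $\{v\in H:\langle v\rangle=\langle g\rangle/\gamma\}$. Both $\mathfrak A$ and $\mathfrak K(0)\subset H_w$ are homeomorphic to the Hilbert cube.*

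*Case (i) holds if and only if $\mathfrak K$ has exactly one time-independent element. It holds whenever an energy-stable steady state satisfies $\gamma\,\mathrm{Id}+\nabla^sU>0$ almost everywhere.*

*If there is no energy-stable steady state, then (ii) holds, the balanced weak solutions form a dense $G_\delta$ in $\mathfrak K$, and the time-periodic ones are dense. This happens for an open dense set of $g\in H$. That set contains every $g\notin L^4$ and every mean-zero $g$ with $\|g\|>C_0\gamma^2$, where $C_0$ is an absolute constant.*

The last theorem concerns the attractor of [IKZ] itself. Its proof uses classical solutions and no convex integration.

**Theorem 3.** *For every $\gamma>0$ there is a real-analytic $g\in H$ with the following properties.*

*(a) The section $\mathcal K_0(0)$ of $\mathcal A_{tr}(0)$ has infinite Hausdorff and fractal dimension in $H^{-s}$ for every $s\ge0$.*

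*(b) Some $u\in\mathcal A_{tr}(0)$ is analytic in $x$ on a time interval $[0,\tau]$, but on that interval is neither a weak solution nor a dissipative solution in the sense of Lions.*

*(c) Some bounded subset of $\mathcal K_0^+$ is not attracted, in the strong topology of $L^2_{loc}([0,\infty);H)$, by any compact subset of that space.*

Part (a) answers the finite-dimensionality question negatively in three dimensions. Part (c) shows that the weak topology in [IKZ] cannot be replaced by the strong one.

I do not decide whether $\mathcal A_{tr}(0)=\mathfrak A$ in case (ii), and I make no claim about the two-dimensional problem. The force in Theorem 3 has nonzero mean, as [IKZ] allows.

## 2. Compactness

By weak lower semicontinuity, (1.4) gives $\|u(t)\|^2\le E(t)$ for every $t$. If $E$ also solves (1.1), then $E'+\gamma E\le\|g\|^2/\gamma$, so

$$E(t)\le E(s)e^{-\gamma(t-s)}+\|g\|^2/\gamma^2\qquad(t\ge s).\tag{2.1}$$

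**Lemma 2.1.** *Let $\alpha_n\ge0$ tend to $0$ and let $f_n\to0$ in $L^\infty(I;H^{-3})$. Suppose that*
$$(1-\alpha_n\Delta)(\partial_t+\gamma)u_n+P\operatorname{div}(u_n\otimes u_n+R_n)=g+f_n,\qquad R_n\ge0,$$
*and that (1.4) holds with uniformly bounded budgets $E_n$. Then a subsequence of $u_n$ converges to some $u$. If $E_n\to E$ locally uniformly along it, then $u$ is a subsolution with budget $E$.*

*Proof.* Since $H^3\subset C^1$, the equation bounds $\partial_tu_n$ in $L^\infty(I;H^{-3})$. The Arzelà–Ascoli theorem gives $u_n\to u$ along a subsequence. We may assume that $u_n\otimes u_n+R_n$ converges locally weak-star to a measure $M$. Weak lower semicontinuity of $\iint\chi|u\cdot\xi|^2$, for $\chi\ge0$ and $\xi\in\mathbb R^3$, gives $R:=M-u\otimes u\ge0$. The equation and the budget inequality are linear in $(u,M)$, so they pass to the limit. ∎

For $u\in\mathfrak K$ we have $\|u(t)\|^2\le E_u(t)\le\gamma^{-1}\|g\|\sup\|u\|$. Thus $\|u(t)\|\le\|g\|/\gamma$. Taking the mean in (1.3) gives $\langle u(t)\rangle=\langle g\rangle/\gamma$.

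The map $u\mapsto E_u$ is linear, and on bounded sets it is continuous into $C_{loc}(\mathbb R)$. So $\mathfrak K$ is compact by Lemma 2.1. It is convex because the constraint $M\ge u\otimes u$ is convex. Shift invariance is clear.

**Corollary 2.2.** *Let $T_n\to\infty$. Let $u_n$, defined on $[-T_n,\infty)$, be either subsolutions with budgets $E_n$ solving (1.1), or solutions of (B) with $\alpha_n\to0$ and $E_n=\mathcal E_{\alpha_n}(u_n)$. If $E_n(-T_n)$ is bounded, then along a subsequence $u_n\to u\in\mathfrak K$ and $E_n\to E_u$ locally uniformly.*

*Proof.* By (2.1), Lemma 2.1 and a diagonal argument, $u_n\to u$ along a subsequence. Duhamel's formula for (1.1) and dominated convergence give $E_n\to E_u$. The second part of Lemma 2.1 gives $u\in\mathfrak K$. ∎

This proves that $\mathfrak K\neq\emptyset$, the attraction statement in Theorem 1(a), and Theorem 1(b).

Applying Lemma 2.1 to the solutions of (B) with data $(1-\alpha\Delta)^{-1/2}u_0$ also gives the following fact.

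**Corollary 2.3.** *For every $u_0\in H$ there is a bounded subsolution on $[0,\infty)$ with $u(0)=u_0$ whose budget solves (1.1) with $E(0)=\|u_0\|^2$.*

## 3. From subsolutions to balanced weak solutions

We follow the convex integration method of De Lellis and Székelyhidi [DS], using Mikado flows [DaS] concentrated as in [MS]. The energy allowed by (1.1) depends on the solution. We deal with this by keeping every perturbation exactly orthogonal to $g$.

Put $\mathcal Rf=2\nabla^s\Delta^{-1}Pf$ for mean-zero $f$. Then $\operatorname{div}\mathcal Rf=Pf$ and $\|\mathcal Rf\|_{L^2}\le C\|f\|_{H^{-1}}$. For a symmetric matrix field $R\in L^1$, put

$$R^+=R-\lambda_{\min}(R)\,\mathrm{Id}\ge0,\qquad \kappa(R)=\langle\operatorname{tr}R^+\rangle.$$

Then $P\operatorname{div}R^+=P\operatorname{div}R$. The functional $\kappa$ is sublinear and satisfies $\kappa(R)\le C\|R\|_{L^1}$. If $R\ge0$, then $\kappa(R)\le\langle\operatorname{tr}R\rangle$.

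In this section $I$ is $\mathbb R$, a closed half-line, or a circle $\mathbb R/L\mathbb Z$. A *strict pair with budget* $E\in C(I)$ consists of a smooth divergence-free $v$ and a symmetric $R\in C(I;L^1)$ that solve (1.3) and satisfy

$$\kappa(R(t))<D(t):=E(t)-\|v(t)\|^2\qquad(t\in I).$$

**Lemma 3.1.** *Let $(v,R)$ be a strict pair, $F\subset H$ a finite-dimensional subspace, $I_0\subset I$ compact, and $\varepsilon>0$. There is a strict pair $(v+w,R')$ with the same budget such that $w(t)\perp F$ and $\|w(t)\|^2\le D(t)$ on $I$, and $E-\|v+w\|^2<\varepsilon$ on $I_0$.*

*Proof.* We may assume that $F$ contains the constant fields. Take a smooth $\chi:I\to[0,1]$ with compact support $I_1$ and with $\chi=1$ on $I_0$. Fix $\eta>0$ with $3\eta<\min\{\varepsilon,\min_{I_1}(D-\kappa(R))\}$. On $I_1$ set

$$\widetilde R=R^++\tfrac13\big(D-\kappa(R)-2\eta\big)\mathrm{Id}\ge0,\qquad\text{so that }\langle\operatorname{tr}\widetilde R\rangle=D-2\eta.$$

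We make three choices, in this order.

*First*, approximate $\widetilde R$ in $C(I_1;L^1)$ by a finite sum $A=\sum_ja_j^2\,\xi_j\otimes\xi_j$. Here the $a_j(t,x)$ are smooth and the unit vectors $\xi_j$ are parallel to integer vectors. To obtain $A$, mollify in $x$, freeze the coefficients using a fine partition of unity $\sum\psi_i^2=1$, and approximate the eigenvectors of each frozen matrix.

*Second*, choose pairwise disjoint closed geodesics in the directions $\xi_j$; generic translates are disjoint in dimension three. In disjoint tubes around them choose smooth functions $\varphi_j$ with
$$\xi_j\cdot\nabla\varphi_j=0,\qquad\langle\varphi_j\rangle=0,\qquad\langle\varphi_j^2\rangle=1.$$
Thin tubes make $\|\varphi_j\|_{L^1}$ as small as we wish. Hence
$$w_0=\chi\sum_ja_j\,\varphi_j(\lambda x)\,\xi_j$$
is as small as we wish in $C(I_1;L^1)$, uniformly in $\lambda\in\mathbb N$.

*Third*, we take $\lambda$ large. Let $f_i$ be a basis of $F$, and let $\phi_i$ be smooth divergence-free fields with $(f_i,\phi_l)=\delta_{il}$. Put
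$$w=Pw_0-\sum_i(w_0,f_i)\phi_i.$$
Then $w$ is smooth, divergence-free and orthogonal to $F$.

Since the tubes are disjoint, $w_0\otimes w_0=\chi^2A+Z$, where
$$Z=\chi^2\sum_ja_j^2\big(\varphi_j^2(\lambda x)-1\big)\xi_j\otimes\xi_j.$$
Because $\xi_j\cdot\nabla\varphi_j=0$, each of $w_0$, $\partial_tw_0$, $\operatorname{div}w_0$, $Z$ and $\operatorname{div}Z$ is a finite sum of fixed smooth functions times fixed mean-zero functions of $\lambda x$. They therefore tend to zero weakly in $L^2$ and strongly in $H^{-1}$, uniformly in $t$. It follows that, uniformly in $t$,
$$\|w-w_0\|\to0,\qquad\|\operatorname{div}Z+\partial_tw+\gamma w\|_{H^{-1}}\to0,\qquad\|w\|^2\to\chi^2\langle\operatorname{tr}A\rangle.$$

Since $\widetilde R-R$ is a scalar matrix, $v+w$ solves (1.3) with stress
$$\begin{aligned}R'={}&(1-\chi^2)R+\chi^2(\widetilde R-A)-(w\otimes w-w_0\otimes w_0)\\&-v\otimes w-w\otimes v-\mathcal R(\operatorname{div}Z+\partial_tw+\gamma w).\end{aligned}$$
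Nothing has changed outside $I_1$. On $I_1$ the three choices can be made so that:

- $\kappa(R')\le(1-\chi^2)\kappa(R)+\eta/2$;
- both $\|w\|^2$ and $\|v+w\|^2-\|v\|^2$ are within $\eta/2$ of $\chi^2(D-2\eta)$.

Then $\|w\|^2\le D$. The new deficit $D'=E-\|v+w\|^2$ satisfies
$$D'-\kappa(R')\ge(1-\chi^2)(D-\kappa(R))+2\eta\chi^2-\eta\ge\eta$$
on $I_1$, and $D'<3\eta<\varepsilon$ on $I_0$. ∎

**Proposition 3.2.** *For a strict pair $(v,R)$ with budget $E$ and a finite-dimensional $F\subset H$, there is a weak solution $u\in C(I;H)$ with $\|u\|^2=E$ and $u-v\perp F$. If $g\in F$ and $E'+2\gamma E=2(g,v)$, then $u$ is balanced.*

*Proof.* Iterate Lemma 3.1 with increasing compact sets exhausting $I$ and with $\varepsilon=4^{-n}$. On each compact time set, eventually $\|v_{n+1}-v_n\|\le2^{-n}$ and $\kappa(R_n)<E-\|v_n\|^2<4^{-n}$. So $v_n\to u$ in $C_{loc}(I;H)$ and $R_n^+\to0$ in $C_{loc}(I;L^1)$. Pass to the limit in (1.3). ∎

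Let $F_n$ be spanned by $g$ and the divergence-free Fourier modes with $|k|\le n$. Taking $F=F_n$ gives

$$\|u(t)-v(t)\|_{H^{-1}}\le2\sqrt{E(t)}/n.\tag{3.1}$$

The same bound holds for $w$ in Lemma 3.1.

**Lemma 3.3.** *Let $u\in\mathfrak K$.*

*(a) For every continuous $\eta:\mathbb R\to(0,\infty)$ there is a strict pair $(v,R)$ on $\mathbb R$ with budget $E_u+\eta$ and with $\|v-u\|_{H^{-1}}+|(g,v-u)|<\eta$.*

*(b) Suppose that $u$ is a subsolution with budget $E_u-d$, for a constant $d\ge0$. For every constant $\eta>0$ there is a time-periodic strict pair $(v,R)$ with budget $E_v-d+\eta$ and with $\operatorname{dist}(u,v)<\eta$.*

*In both cases $\|v\|\le\|g\|/\gamma$.*

*Proof.* Put $d=0$ in case (a). Let $M$ be the sum of $u\otimes u$ and the stress of $u$. A superscript $\delta$ denotes mollification in $(t,x)$ with a nonnegative product kernel. Then
$$M^\delta\ge u^\delta\otimes u^\delta,\qquad\langle\operatorname{tr}M^\delta\rangle\le E_u^\delta-d.$$
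Since $u$ is bounded in $H$ and Lipschitz in $H^{-3}$, the quantities $\|u^\delta-u\|_{H^{-1}}$, $(g,u^\delta-u)$, $E_u^\delta-E_u$ and $E_{u^\delta}-E_u$ tend to zero uniformly in $t$ as $\delta\to0$.

Let $\chi_j(t)\ge0$ be a smooth, locally finite partition of unity with compact supports. Let $(u_j,M_j,E_j)$ be $(u^{\delta_j},M^{\delta_j},E_u^{\delta_j})$ evaluated at time $t-\tau_j$. Set
$$v=\sum\chi_ju_j,\qquad f=\sum\chi_j(g^{\delta_j}-g)+\sum\chi_j'u_j,\qquad R=\sum\chi_jM_j-v\otimes v-\mathcal Rf.$$
All the $u_j$ have the same constant mean, so $\langle f\rangle=0$ and (1.3) holds. By convexity, $\sum\chi_jM_j\ge v\otimes v$. Hence
$$\|v\|^2+\kappa(R)\le\sum\chi_jE_j-d+C\|f\|_{H^{-1}}.\tag{3.2}$$

For (a), take $\tau_j=0$. Then $\sum\chi_j'u_j=\sum\chi_j'(u_j-u)$, and it suffices to take each $\delta_j$ small enough.

For (b), take $\delta_j=\delta$, $\tau_j=jL$ and $\chi_j(t)=\chi(t/L-j)$, where $\chi=1$ near $0$. The pair is $L$-periodic, $v=u^\delta$ on $[-cL,cL]$, and $\|f\|\le\|g^\delta-g\|+C/L$. The bounded function $y=E_v-\sum\chi_jE_{u_j}$ satisfies
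$$y'+2\gamma y=-\sum\chi_j'E_{u_j}=O(1/L),$$
so $y=O(1/L)$. Now (3.2) gives the claim for small $\delta$ and large $L$. ∎

## 4. End of the proof of Theorem 1

**Part (a).** Let $u\in\mathfrak K$. Take positive $c_n\to0$ with $c_n(1+2/\gamma)\le1$. Apply Lemma 3.3(a) with $\eta(t)=c_ne^{-3\gamma|t+n|}$. Let $E$ solve $E'+2\gamma E=2(g,v)$ with $E(-n)=E_u(-n)+1$. For $t\ge-n$,
$$E(t)-E_u(t)\ge e^{-2\gamma(t+n)}(1-2c_n/\gamma)\ge\eta(t).$$
So $(v,R)$ is strict with budget $E$ on $[-n,\infty)$.

Proposition 3.2 with $F=F_n$ gives a balanced solution $u_n$ on $[-n,\infty)$ with $\|u_n(-n)\|^2\le\|g\|^2/\gamma^2+1$. By (2.1) and (3.1), $u_n\to u$.

Consider the family of all $u_n(\cdot-n)$, for all $n$ and all $u\in\mathfrak K$. It has bounded initial data and its $\omega$-limit set contains $\mathfrak A$. Corollary 2.2 gives the reverse inclusion.

**Part (c).** If $u\in\mathcal K_\alpha^\varepsilon$ and $m=\sup\|u\|$, then $m^2\le m\|g\|/\gamma+\varepsilon$. Lemma 2.1, with budgets $E_u+\varepsilon$, therefore gives
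$$\sup_{u\in\mathcal K_\alpha^\varepsilon}\operatorname{dist}(u,\mathfrak K)\to0\qquad\text{as }(\alpha,\varepsilon)\to(0,0).$$

Conversely, fix $\varepsilon>0$ and $u\in\mathfrak K$. Apply Lemma 3.3(b) with $d=0$ and small $\eta$. Then apply Lemma 3.1 on the whole time circle, with $F=F_n$ and $n$ large. We obtain a smooth periodic $v'$, as close to $u$ as we wish, with $E_{v'}=E_v$ and
$$\kappa(R')<E_{v'}+\eta-\|v'\|^2<\eta.$$
The field $v'$ solves (B) with the additional force
$$f=-P\operatorname{div}(R')^+-\alpha\Delta(\partial_t+\gamma)v'.$$
Both $\|f\|_{H^{-3}}$ and $|\mathcal E_\alpha(v')-E_{v'}|$ are at most $C\eta+C_{v'}\alpha$, with $C$ absolute. If $C\eta<\varepsilon$, then $v'\in\mathcal K_\alpha^\varepsilon$ for all small $\alpha$.

Since $\mathfrak K$ is compact, $\sup_{u\in\mathfrak K}\operatorname{dist}(u,\mathcal K_\alpha^\varepsilon)\to0$ as $\alpha\to0$, for each fixed $\varepsilon$. Any $\varepsilon(\alpha)$ tending to zero slowly enough now works. ∎

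## 5. Proof of Theorem 2

### 5.1. The dichotomy

The next lemma restarts a subsolution to turn a defect into spare energy. This device appears in [DW, Lemma 3].

**Lemma 5.1.** *If $\|u(t)\|^2<E_u(t)$ for some $u\in\mathfrak K$ and some $t$, then (ii) holds.*

*Proof.* Shift time so that $d=E_u(-1)-\|u(-1)\|^2>0$. Let $z=u$ for $t\le-1$, and continue $z$ from $u(-1)$ by Corollary 2.3. Then $z\in\mathfrak K$, and for $t\ge-1$ it has the smaller budget $E_z-de^{-2\gamma(t+1)}$. Let $R$ be its stress.

Fix $\chi\in C_c^\infty(-\frac12,\frac12)$ with $\chi(0)=1$. For mean-zero $\psi\in H$ with $\|\psi\|\le1$, the field $z+\chi\psi$ solves (1.3) with stress $R+S^+$, where
$$S=-\chi(z\otimes\psi+\psi\otimes z)-\chi^2\psi\otimes\psi-(\chi'+\gamma\chi)\mathcal R\psi.$$
The left side of (1.4) changes only on $\operatorname{supp}\chi$, and by at most $C\|\psi\|\,dt$. The difference $E_{z+\chi\psi}-E_z$ vanishes for $t\le-\frac12$, and afterwards its modulus is at most $C\|\psi\|e^{-2\gamma t}$. So $z+\chi\psi\in\mathfrak K$ when $\|\psi\|$ is small. This gives the ball in $\mathfrak K(0)$.

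Thus $\mathfrak K(0)\subset H^{-1}$ and $\mathfrak A\subset L^2(\mathbb R_+,e^{-t}dt;H^{-1})$ are infinite-dimensional compact convex subsets of Hilbert spaces. By Keller's theorem [K], every such set is homeomorphic to the Hilbert cube. ∎

If $\mathfrak K$ has two distinct elements, their midpoint satisfies the hypothesis of Lemma 5.1, by strict convexity of $\|\cdot\|^2$.

Otherwise $\mathfrak K=\{U\}$, with $U$ independent of time by shift invariance. Lemma 5.1 forces $E_U=\|U\|^2$. In Corollary 2.2 we then have
$$E_n-2(u_n,U)+\|U\|^2\to0.$$
This gives both strong convergence statements in (i). We show below that $U$ is energy-stable.

### 5.2. Duality

Let $U$ be an energy-stable steady state. The matrix $S=\gamma\,\mathrm{Id}+\nabla^sU$ is nonnegative with trace $3\gamma$, so it is bounded. Korn's inequality gives

$$\|\nabla U\|_{L^4}\le C\gamma.\tag{5.1}$$

In particular, we may test (E) with $U$ to get $\gamma\|U\|^2=(g,U)$. Hence $U\in\mathfrak K$.

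The following argument is in the spirit of Brenier's dual formulation of the Euler equations [Br].

**Lemma 5.2.** *Either there is an energy-stable steady state, or there are infinitely many time-independent $v\in\mathfrak K$, each of which is a subsolution with budget $E_v-d$ for some $d>0$.*

*Proof.* For $v\in H$ and symmetric $M\in L^1$, define
$$\begin{aligned}\mathcal F(v,M)&=\gamma\big(\|v\|^2+\kappa(M-v\otimes v)\big)-(g,v)\\&=\gamma\big\langle\operatorname{tr}M+3\lambda_{\max}(v\otimes v-M)\big\rangle-(g,v).\end{aligned}$$
This function is continuous and convex. Let $\mathcal Y$ be the affine space $\{\gamma v+P\operatorname{div}M=g\}$. It contains $(g/\gamma,0)$.

Suppose that $\mathcal F(v,M)=-\gamma d<0$ at a point of $\mathcal Y$. Then $v$, with stress $(M-v\otimes v)^+$, has budget $(g,v)/\gamma-d=E_v-d$. The function $\mathcal F$ is also negative at $(v+\psi,M-\gamma\mathcal R\psi)\in\mathcal Y$ for all small mean-zero $\psi\in H$. This is the second alternative.

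Now suppose that $\mathcal F\ge0$ on $\mathcal Y$. Separate the open epigraph of $\mathcal F$ from $\mathcal Y\times\{0\}$. This gives an affine function
$$\ell(v,M)=\gamma(U,v)-\langle\Sigma:M\rangle+c,\qquad U\in H,\quad\Sigma=\Sigma^T\in L^\infty,$$
with $\ell\le\mathcal F$ everywhere and $\ell\ge0$ on $\mathcal Y$.

The linear part of $\ell$ must vanish on $(-\gamma^{-1}P\operatorname{div}M,M)$ for smooth $M$. Thus $\Sigma=\nabla^sU$, and $U\in W^{1,4}$ by Korn's inequality. Evaluating at $(g/\gamma,0)$ gives $c\ge-(g,U)$.

Put $S=\gamma\,\mathrm{Id}+\nabla^sU$. For $M\ge0$ we have $\ell(0,M)\le\mathcal F(0,M)\le\gamma\langle\operatorname{tr}M\rangle$. Scaling $M$ to infinity gives $S\ge0$. Taking $M=v\otimes v$ gives
$$Q(v):=\langle S:v\otimes v\rangle-(g+\gamma U,v)+(g,U)\ge0\qquad(v\in H).\tag{5.2}$$
Since $(U\cdot\nabla U,U)=0$, we have $Q(U)=0$. So the gradient of $Q$ vanishes at $U$. That gradient is $\gamma U+P(U\cdot\nabla U)-g$. Hence $U$ is an energy-stable steady state. ∎

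In particular, if $\mathfrak K$ is a singleton, its element is an energy-stable steady state. This completes the dichotomy.

### 5.3. The criterion for (i)

Let $U$ be an energy-stable steady state and define $Q$ by (5.2). Then $Q(v)=\langle S:(v-U)\otimes(v-U)\rangle\ge0$. For $u\in\mathfrak K$ put
$$\mathcal D_u=E_u-2(u,U)+\|U\|^2\ge\|u-U\|^2.$$

Test (1.3) with a spatial mollification of $U$, whose symmetric gradient is at least $-\gamma\,\mathrm{Id}$. Use (1.4) and remove the mollification. In the sense of distributions in $t$, we get
$$\frac d{dt}(u,U)+\gamma(u,U)\ge\langle\nabla^sU:u\otimes u\rangle-\gamma\big(E_u-\|u\|^2\big)+(g,U).$$
Together with (1.1), this gives
$$\mathcal D_u'\le-2Q(u)\le0.\tag{5.3}$$

If $u\not\equiv U$, then $\mathcal D_u(-\infty)>0$. The averages $\frac1n\int_0^nu(\cdot-s)\,ds$ lie in $\mathfrak K$, and a subsequence converges to a time-independent $\bar u\in\mathfrak K$. Since $u\mapsto\mathcal D_u$ is affine and continuous,
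$$\mathcal D_{\bar u}=\mathcal D_u(-\infty)>0=\mathcal D_U.$$
Thus $\bar u\ne U$.

If $\mathfrak K$ has only one time-independent element, Lemma 5.2 shows that it is an energy-stable $U$, and the preceding paragraph gives $\mathfrak K=\{U\}$. The converse is trivial. If $S>0$ almost everywhere, then (5.3) forces every time-independent element to equal $U$, so (i) holds.

### 5.4. Forces with no energy-stable steady state

Take $v_*$ and $d>0$ from Lemma 5.2. Lemma 5.1 gives (ii). For $u\in\mathfrak K$ and $0<s<1$, the trajectory $u_s=(1-s)u+sv_*$ has budget $E_{u_s}-sd$. Lemma 3.3(b) with $\eta\le sd$ gives a nearby periodic strict pair $(v,R)$ with budget $E_v$. Proposition 3.2 and (3.1) then give a nearby periodic balanced solution, which belongs to $\mathfrak K$. Letting $s\to0$ proves density.

An element of $\mathfrak K$ is a balanced weak solution exactly when $E_u\equiv\|u\|^2$. The function $(u,t)\mapsto E_u(t)-\|u(t)\|^2$ is upper semicontinuous. So the balanced solutions are the intersection of the open sets $\{u:\max_{|t|\le n}(E_u-\|u\|^2)<1/n\}$.

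Finally, suppose that $g$ has an energy-stable steady state $U$. By (5.1), $g=\gamma U+P(U\cdot\nabla U)\in L^4$, and $\|g\|\le C_0\gamma^2$ if $\langle g\rangle=0$. The set of such $g$ is closed in $H$, by (5.1), the identity $\langle U\rangle=\langle g\rangle/\gamma$, and the compact embedding $W^{1,4}\subset C^0$. Its complement contains the dense set $H\setminus L^4$. ∎

## 6. Proof of Theorem 3

We build a planar steady flow whose short vertical waves grow at the same rate everywhere. These waves yield exact solutions whose oscillation amplitude does not decrease with the frequency. Their weak limits lie in $\mathcal K_0$.

The argument draws on short-wave instability theory [FV, LH], Grenier's high-order approximate solutions [G], and analytic estimates of the kind used for the hydrostatic equations [KTVZ].

We use variables $(\theta,\zeta)\in\mathbb T^2\times\mathbb T$ and the Banach algebras $X_{\rho,s}$, $\rho,s\ge0$, with norms
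$$|f|_{\rho,s}=\sum_{l\in\mathbb Z^3}(1+|l|)^se^{\rho(1+|l|)}|\hat f(l)|.$$
Let $\omega=(1,\sqrt2)$ and write $\dot f=\partial_\omega f=\omega\cdot\nabla_\theta f$. We have $|\omega\cdot m|\ge c/|m|$ for $m\in\mathbb Z^2\setminus\{0\}$. So for a function $h$ of $\theta$, the equation $\dot f=h-\langle h\rangle$ can be solved with an arbitrarily small loss in $\rho$.

### 6.1. The steady flow

Let $J$ be rotation by $\pi/2$. Put $m_1=(1,0)$, $m_2=(0,1)$, $m_3=(-1,-1)$ and $\nu_j=\omega\cdot m_j$. For small $\delta>0$ define
$$S_j(\theta)=\theta-\delta\cos(m_j\cdot\theta)\,Jm_j,\qquad\Phi=S_1\circ S_2\circ S_3,\qquad G=D\Phi.$$
The map $\Phi$ is an analytic area-preserving diffeomorphism of $\mathbb T^2$. Define the analytic divergence-free field $U$ by $U\circ\Phi=G\omega$.

**Lemma 6.1.** *For small $\delta$ there are constants $\sigma>0>\sigma'$ and a real matrix field $Z(\theta)$ with $Z^{\pm1}\in X_{2,2}$ such that*
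$$-\dot Z-\dot GG^{-1}Z=Z\operatorname{diag}(\sigma,\sigma').$$

*Proof.* We must conjugate the system $\dot a=-\dot GG^{-1}a$ to a constant diagonal one. All $O(\cdot)$ terms are measured in $X_{\rho,0}$, with $\rho$ decreasing from $4$ to $3$ during the proof. The substitution $c=Ga$ gives
$$\dot c=\mathcal Nc,\qquad\mathcal N=[\dot G,G]G^{-2}.$$

Write $G=\mathrm{Id}+Y$. Then $Y$ is the derivative of a periodic vector field, and
$$Y=\delta Y_1+O(\delta^2),\qquad Y_1=J\sum_js_j\,m_jm_j^T,\qquad s_j=\sin(m_j\cdot\theta).$$
Thus $\mathcal N=[\dot Y,Y](\mathrm{Id}-2Y)+O(\delta^4)$, and $\mathcal N=O(\delta^2)$.

We compute the mean of $\mathcal N$. The matrix $Y_1$ is traceless, so $Y_1^2=q\,\mathrm{Id}$ with
$$q=-\det Y_1=-(s_1s_2+s_2s_3+s_1s_3).$$
Integration by parts gives $\langle[\dot Y,Y]\rangle=2\langle\dot YY\rangle=2\langle\dot Y\operatorname{tr}Y\rangle$; the second equality uses that $Y$ is a derivative. Since $\det G=1$, we have $\operatorname{tr}Y=-\det Y$. Hence
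$$\langle[\dot Y,Y]\rangle=2\delta^3\langle q\dot Y_1\rangle+O(\delta^4).$$
Also $0=\langle\partial_\omega(Y_1^3)\rangle=2\langle q\dot Y_1\rangle+\langle Y_1\dot Y_1Y_1\rangle$, so $\langle[\dot Y_1,Y_1]Y_1\rangle=3\langle q\dot Y_1\rangle$.

For $i\ne j$, the mean $\langle s_is_j\cos(m_k\cdot\theta)\rangle$ equals $-\frac14$ if $k\notin\{i,j\}$ and $0$ otherwise. Therefore
$$\langle\mathcal N\rangle=\delta^3B+O(\delta^4),\qquad B=-4\langle q\dot Y_1\rangle=-J\sum_j\nu_jm_jm_j^T.$$
Here $\operatorname{tr}B=0$. Since $\sum\nu_j=0$,
$$\det B=\sum_{i<j}\nu_i\nu_j=-\tfrac12\sum_j\nu_j^2<0.$$
So $B$ has real eigenvalues $\pm\beta$ with $\beta>0$.

Solve $\dot\Xi=\mathcal N-\langle\mathcal N\rangle$ with $\Xi=O(\delta^2)$. Conjugate by $\mathrm{Id}+\Xi$, and then by a constant matrix diagonalizing $B$. The coefficient matrix becomes
$$\delta^3\operatorname{diag}(\beta,-\beta)+(n_{ij}),\qquad n_{ij}=O(\delta^4).$$
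The line field spanned by $(1,r(\theta))$ is invariant if
$$(\partial_\omega+2\beta\delta^3)r=n_{21}+(n_{22}-n_{11})r-n_{12}r^2.$$
The operator on the left has an inverse of norm at most $(2\beta\delta^3)^{-1}$ on $X_{\rho,0}$. The contraction principle gives a real solution $r=O(\delta)$. In the same way there is an invariant line field spanned by $(r',1)$, with $r'=O(\delta)$.

In this basis the system is diagonal, with entries $\pm\beta\delta^3+O(\delta^4)$. For each entry $h$, solve $\dot f=h-\langle h\rangle$ and multiply the corresponding basis vector by $e^f$. The entries become constants of opposite signs. ∎

Fix $\delta$ so small that Lemma 6.1 holds and $\Gamma=G^TG$ satisfies $|\Gamma-\mathrm{Id}|_{2,2}\le\frac12$. Let $\mathbf a$ be the first column of $Z$. It vanishes nowhere.

Regard $U$ as a horizontal field on $\mathbb T^3$, and set
$$g=\gamma U+P(U\cdot\nabla U),$$
with $\gamma\in(0,\sigma)$ to be chosen below. One value of $\gamma$ suffices, because $u\mapsto c\,u(ct,x)$ changes $(\gamma,g)$ into $(c\gamma,c^2g)$ in both (E) and (B).

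### 6.2. The equation for short vertical waves

For $\epsilon=1/k$ with $k\in\mathbb N$, use the coordinates $x=(\Phi(\theta),\epsilon\zeta)$. Let $G$ and $\Gamma$ act as the identity on third components. We seek solutions
$$u=U+Gw,\qquad w=(w_h,w_3)(t,\theta,\zeta),$$
with $w_h$ even and $w_3$ odd in $\zeta$. All operators below preserve this parity.

Incompressibility reads $\operatorname{div}_\theta w_h+\epsilon^{-1}\partial_\zeta w_3=0$. It gives $\epsilon^{-1}w_3=-\partial_\zeta^{-1}\operatorname{div}_\theta w_h$, where $\partial_\zeta^{-1}$ annihilates the $\zeta$-mean. Equation (E) becomes
$$(\partial_t+\gamma+\partial_\omega)w+Aw+\mathcal B(w,w)+\Gamma^{-1}(\nabla_\theta p,\epsilon^{-1}\partial_\zeta p)=0,$$
where $A=2G^{-1}\dot G$ and
$$\mathcal B(w,w')=G^{-1}\Big(w_h\cdot\nabla_\theta-(\partial_\zeta^{-1}\operatorname{div}_\theta w_h)\,\partial_\zeta\Big)(Gw').$$
Neither $A$ nor $\mathcal B$ depends on $\epsilon$. Each factor in $\mathcal B$ carries at most one derivative. So for $0\le\rho\le2$,

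$$|\mathcal B(w,w')|_{\rho,1}\le C\big(|w|_{\rho,2}|w'|_{\rho,1}+|w|_{\rho,1}|w'|_{\rho,2}\big).\tag{6.1}$$

Let $P_\epsilon$ act on the Fourier mode $(m,n)\in\mathbb Z^2\times\mathbb Z$ as the orthogonal projection onto $(m,n/\epsilon)^\perp$. As $\epsilon\to0$, it converges strongly on $X_{\rho,s}$ to a projection $P_0$. For $n\ne0$, $P_0$ deletes the third component. For $n=0$, it is the planar Leray projector on horizontal fields. For $\epsilon\ge0$ define
$$\Pi_\epsilon=\big(\mathrm{Id}+P_\epsilon(\Gamma-\mathrm{Id})\big)^{-1}P_\epsilon\Gamma.$$
By the Neumann series, these operators are uniformly bounded on $X_{\rho,s}$ for $0\le\rho,s\le2$, and $\Pi_\epsilon\to\Pi_0$ strongly. Each $\Pi_\epsilon$ is a projection onto the range of $P_\epsilon$, and $P_\epsilon\Gamma\Pi_\epsilon=P_\epsilon\Gamma$.

Thus, for $\epsilon>0$, (E) is equivalent to the constraint $P_\epsilon w=w$ together with

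$$(\partial_t+\gamma-L_\epsilon)w+\Pi_\epsilon\mathcal B(w,w)=0,\qquad L_\epsilon=-\partial_\omega-\Pi_\epsilon A.\tag{6.2}$$

Equation (6.2) propagates the constraint, since $P_\epsilon$ commutes with $\partial_\omega$.

Let $\mathcal H_\rho\subset X_{\rho,0}$ consist of the complex horizontal fields that are even in $\zeta$ and have divergence-free $\zeta$-mean.

**Lemma 6.2.** *There is a countable set $\mathcal S\subset\mathbb R$ such that $z-L_0$ has a bounded inverse on every $\mathcal H_\rho$, $0\le\rho\le2$, whenever $\operatorname{Re}z\in(\sigma,\infty)\setminus\mathcal S$.*

*Proof.* The operator $L_0$ respects the splitting into fields with zero $\zeta$-mean and fields independent of $\zeta$.

On the first part $\Pi_0$ is the identity, and Lemma 6.1 gives
$$L_0(G^{-1}Zb)=G^{-1}Z\big(-\partial_\omega+\operatorname{diag}(\sigma,\sigma')\big)b.\tag{6.3}$$
So $z-L_0$ is invertible there for $\operatorname{Re}z>\sigma$.

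On the second part, $w\mapsto y=P_0\Gamma w$ is an isomorphism. Write the antisymmetric matrix $G^T\dot G-\dot G^TG$ as $\Omega J$. Then
$$P_0\Gamma L_0w=-\dot y-P_0(\Omega Jw)=:-\dot y-\mathcal Cy.$$
Since $\operatorname{curl}(\Omega Jw)=w\cdot\nabla\Omega$, the operator $\mathcal C$ gains one derivative and is compact.

The resolvent $(z+\partial_\omega)^{-1}$ is analytic for $\operatorname{Re}z>0$, with norm at most $1/\operatorname{Re}z$. By the analytic Fredholm theorem, $\mathrm{Id}+(z+\partial_\omega)^{-1}\mathcal C$ is invertible outside a discrete subset of that half-plane. The exceptional set for $\rho=0$ contains those for $\rho>0$, since it is determined by null vectors. Let $\mathcal S$ be the set of its real parts. ∎

Choose $\gamma\in(0,\sigma)$ so that, with $\lambda=\sigma-\gamma>0$,
$$\gamma+j\lambda=\sigma+(j-1)\lambda\notin\mathcal S\qquad\text{for all }j\ge2.$$
This excludes only countably many values of $\gamma$.

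The three vectors $G^{-T}m_j$ are pairwise nonparallel. So we can fix $m\in\{m_1,m_2,m_3\}$ such that, at some point, $G^{-T}m$ is neither parallel nor orthogonal to $\mathbf a$. Put $\nu=m\cdot\omega\ne0$.

For a real trigonometric polynomial $\phi$ of one variable, set
$$w^1=e^{\lambda t}\,\phi(m\cdot\theta-\nu t)\cos\zeta\;G^{-1}\mathbf a.$$
By (6.3), $(\partial_t+\gamma-L_0)w^1=0$. For $j\ge2$, use Lemma 6.2 to solve
$$(\partial_t+\gamma-L_0)w^j=-\Pi_0\sum_{i=1}^{j-1}\mathcal B(w^i,w^{j-i})\tag{6.4}$$
in the form $e^{j\lambda t}$ times a trigonometric polynomial in $\nu t$. The coefficients lie in $\mathcal H_\rho$ for every $\rho<2$. Each $w^j$ is real and depends polynomially on $\phi$.

### 6.3. Exact solutions

**Proposition 6.3.** *Let $\mathcal P$ be a compact subset of a finite-dimensional space of real trigonometric polynomials. There are $t_*<0$ and $C$ with the following property. For every $T>|t_*|$ there is an integer $k\ge T$ such that, for each $\phi\in\mathcal P$, equation (E) has a smooth solution $u^{T,\phi}=U+Gw$ on $[-T,t_*]$, with $\epsilon=1/k$ and*
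$$|w-w^1-w^2|_{1/2,1}\le Ce^{3\lambda t}.\tag{6.5}$$
*For fixed $T$ and $t$, the map $\phi\mapsto u^{T,\phi}(t)\in H$ is continuous.*

*Proof.* Let $K$ bound $\Pi_\epsilon A$ on $X_{\rho,1}$ for all $\epsilon$ and $0\le\rho\le1$. Fix $N\ge2$ with $(N+1)\lambda\ge K+1$, and put $W=\sum_{j\le N}w^j$. Uniformly for $\phi\in\mathcal P$ and $t\le0$, we have $|W|_{1,2}\le Ce^{\lambda t}$.

The residual of $W$ in (6.2) is
$$r=\Pi_0\sum_{i,j\le N<i+j}\mathcal B(w^i,w^j)+(\Pi_\epsilon-\Pi_0)\big(AW+\mathcal B(W,W)\big).$$
Strong convergence is uniform on compact sets. Hence
$$|r|_{1,1}\le C_1e^{(N+1)\lambda t}+o(1).$$
Here $C_1$ is independent of $T$, and $o(1)\to0$ as $\epsilon\to0$ with $T$ fixed, uniformly in $\phi\in\mathcal P$ and $t\in[-T,0]$.

Prescribe $w(-T)=\Pi_\epsilon W(-T)$. Since $\Pi_0W=W$, the difference $\tilde w=w-W$ has $|\tilde w(-T)|_{1,1}=o(1)$. It must solve
$$(\partial_t+\gamma+\partial_\omega)\tilde w=-\Pi_\epsilon\big(A\tilde w+\mathcal B(W,\tilde w)+\mathcal B(\tilde w,W)+\mathcal B(\tilde w,\tilde w)\big)-r.$$

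We estimate the Fourier–Galerkin truncations of this problem. Truncation increases none of the norms, and the terms $\gamma+\partial_\omega$ do not increase the modulus of any Fourier coefficient. Put $\rho(t)=1-C_2e^{\lambda t}$ and $y(t)=|\tilde w(t)|_{\rho(t),1}$. By (6.1), for almost every $t$ with $\rho(t)\ge0$,
$$y'\le\big(-C_2\lambda e^{\lambda t}+Ce^{\lambda t}+Cy\big)|\tilde w|_{\rho(t),2}+Ky+|r|_{1,1}.$$

Choose $C_2$ with $C_2\lambda\ge2C$. Then choose $t_*<0$ with $\rho(t_*)\ge\frac12$ and $C_1e^{N\lambda t_*}\le\frac14$. As long as $t\le t_*$ and $y\le e^{\lambda t}$, the first term is nonpositive, and Gronwall's inequality gives
$$y(t)\le C_1e^{(N+1)\lambda t}+o(1).$$
Take $k\ge T$ so large that this $o(1)$ is at most $C_1e^{-(N+1)\lambda T}$. Then
$$y(t)\le2C_1e^{(N+1)\lambda t}\le\tfrac12e^{\lambda t}.$$
By continuity, this bound holds on all of $[-T,t_*]$.

The truncations are bounded in $X_{1/2,1}$ and their time derivatives are bounded in $X_{1/2,0}$. A subsequence converges, in every smaller analytic radius, to a smooth solution satisfying the same bound. This gives (6.5).

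The initial values depend continuously on $\phi$. The usual $L^2$ estimate for the difference of two smooth solutions of (E) gives the last assertion. ∎

**Lemma 6.4.** *Let $T\to\infty$ along a sequence, let $\phi_T\in\mathcal P$, and write $u^T=u^{T,\phi_T}$. There is $u\in\mathcal K_0$ such that, along a subsequence, $u^T(t)\rightharpoonup u(t)$ and $\|u^T(t)\|^2\to E_u(t)$ for every $t\le t_*$.*

*Proof.* By (6.5), the $u^T$ are uniformly bounded in $H$. Let $u_\alpha$ solve (B) with $u_\alpha(-T)=u^T(-T)$. On $[-T,t_*]$, the difference $v=u_\alpha-u^T$ satisfies
$$\tfrac12\tfrac d{dt}\mathcal E_\alpha(v)+\gamma\mathcal E_\alpha(v)=-(v\cdot\nabla u^T,v)+\alpha\big(\Delta(\partial_t+\gamma)u^T,v\big).$$
Hence $\|v\|\le C_T\alpha$ there.

Choose $\alpha_T\le1/T$ with $C_T\alpha_T\le1/T$ and $\alpha_T\|\nabla u^T(-T)\|^2\le1$. The corresponding solutions of (B) satisfy (1.2), so a subsequence converges to some $u\in\mathcal K_0$. This gives the weak convergence. The convergence of the norms follows from (1.1) for $\|u^T\|^2$, as in Corollary 2.2. ∎

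### 6.4. Proof of Theorem 3(b) and (c)

Take $\mathcal P=\{1\}$, and let $u^T$ and $u$ be as in Lemma 6.4. Let $\bar u^T$ be the average of $u^T$ in $x_3$. By (6.5), these averages are bounded in a fixed analytic norm for $t\le t_*$.

The vertical frequencies of $u^T-\bar u^T$ have modulus at least $T$, so this difference tends weakly to zero. Therefore $\bar u^T(t)\to u(t)$ strongly, and $u(t)$ is analytic, uniformly for $t\le t_*$. By (6.5), the energy defect is
$$\mathfrak d(t):=E_u(t)-\|u(t)\|^2=\lim_T\|u^T(t)-\bar u^T(t)\|^2=\tfrac12\langle|\mathbf a|^2\rangle e^{2\lambda t}+O(e^{3\lambda t}).$$

The classical solutions of (E) with data $u(s)$, $s\le t_*$, exist for a common time $\tau>0$. Choose $s<t_*-\tau$ so negative that $\mathfrak d>0$ on $[s,s+\tau]$ and $\mathfrak d(s+\tau)>\mathfrak d(s)$.

Suppose that $u(s+\cdot)\in\mathcal A_{tr}(0)$ were a weak solution or a dissipative solution on $[0,\tau]$. It would then be classical: in the first case by its regularity, and in the second by weak–strong uniqueness ([L]; [IKZ, Remark 3.3]). The energy equality would give $\mathfrak d(s+\tau)=e^{-2\gamma\tau}\mathfrak d(s)$, a contradiction. This proves (b).

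For (c), let $z_T\in\mathcal K_0^+$ be a limit as $\alpha\to0$ of solutions of (B) with initial value $u^T(-T)$. The family $\{z_T\}$ is bounded in $\mathcal K_0^+$. By the estimate in Lemma 6.4, $z_T(T+s+t)=u^T(s+t)$ for $t\in[0,\tau]$ and large $T$. These functions converge weakly to $u(s+\cdot)$. Since $\mathfrak d>0$, no subsequence converges in $L^2(0,\tau;H)$. So no strongly compact set attracts $\{z_T\}$. ∎

### 6.5. Proof of Theorem 3(a)

We return to the physical horizontal variables. Regard $\mathbf a$ as a function of $x$, and let $\psi=m\cdot\Phi^{-1}(x)$ modulo $2\pi$. Under $w\mapsto Gw$, on fields independent of $\zeta$, the operator $\Pi_0$ becomes $P$ and $L_0$ becomes
$$\mathcal Lv=-P(U\cdot\nabla v+v\cdot\nabla U).$$
Integration by parts in $\zeta$ shows that the $\zeta$-mean of $G\mathcal B(w^1,w^1)$ is
$$\tfrac12e^{2\lambda t}\operatorname{div}\big(\phi^2(\psi-\nu t)\,\mathbf a\otimes\mathbf a\big).$$

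For $j\in\mathbb Z$, Lemma 6.2 lets us define the smooth fields
$$f_j=P\operatorname{div}(e^{ij\psi}\mathbf a\otimes\mathbf a),\qquad V_j=-\tfrac12(2\lambda+\gamma-ij\nu-\mathcal L)^{-1}f_j.$$
Let $\Lambda$ be the linear map $\sum c_je^{ijs}\mapsto\sum c_jV_j$ on trigonometric polynomials. It sends real polynomials to real fields. By (6.4) and (6.5), at times $t_0\in(2\pi/\nu)\mathbb Z\cap[-T,t_*]$ the $x_3$-average of $u^{T,\phi}$ satisfies

$$\bar u^{T,\phi}(t_0)=U+e^{2\lambda t_0}\Lambda(\phi^2)+O(e^{3\lambda t_0})\quad\text{in }H,\tag{6.6}$$

uniformly in $T$ and $\phi\in\mathcal P$.

*The map $\Lambda$ has infinite rank.* As $j\to\infty$,
$$j^{-2}\operatorname{curl}f_j=-e^{ij\psi}(\mathbf a\cdot\nabla\psi)(\nabla\psi\times\mathbf a)+O(1/j).$$
By the choice of $m$, the coefficient of $e^{ij\psi}$ is not identically zero. This sequence therefore tends to zero weakly in $L^2$ but not strongly, so the $f_j$ span an infinite-dimensional space. If all $V_j$ lay in a finite-dimensional space $V$ of smooth fields, all $f_j$ would lie in $V+\mathcal LV$, which is impossible.

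Given $n$, choose an $n$-dimensional space $\mathcal T$ of real trigonometric polynomials on which $\Lambda$ is injective. Let $\pi_n$ be the orthogonal projector of $H$ onto $\Lambda\mathcal T$. Choose $r>0$ so small that $\|\Lambda(h^2)\|\le r/2$ on
$$\mathcal T_r=\{h\in\mathcal T:\|\Lambda h\|\le r\}.$$
Apply Proposition 6.3 with $\mathcal P=1+\mathcal T_r$, and define the continuous maps
$$\Psi_T(h)=e^{-2\lambda t_0}\pi_n\big(u^{T,1+h}(t_0)-U\big)-\pi_n\Lambda1.$$
Fields in $\Lambda\mathcal T$ do not depend on $x_3$, so (6.6) applies. Fixing a sufficiently negative $t_0\in(2\pi/\nu)\mathbb Z$, we get
$$\|\Psi_T(h)-2\Lambda h\|\le r\qquad(h\in\mathcal T_r,\ T>|t_0|).$$

Let $y\in\Lambda\mathcal T$ with $\|y\|\le r$. The map $\Lambda h\mapsto\Lambda h+\frac12(y-\Psi_T(h))$ sends the ball $\Lambda\mathcal T_r$ into itself. Brouwer's theorem gives $h_T\in\mathcal T_r$ with $\Psi_T(h_T)=y$. Letting $T\to\infty$ and using Lemma 6.4, we find $u\in\mathcal K_0$ with
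$$\pi_nu(t_0)=\pi_nU+e^{2\lambda t_0}(\pi_n\Lambda1+y).$$

Since $\mathcal K_0$ is shift invariant, $\pi_n\mathcal K_0(0)$ contains an $n$-dimensional ball. The projector $\pi_n$ is Lipschitz for every $H^{-s}$ norm, because its range consists of smooth fields. Hence the Hausdorff dimension of $\mathcal K_0(0)$ is at least $n$, and so is its fractal dimension. As $n$ is arbitrary, both are infinite. ∎
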